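\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\title{Sharp Approximation of a Convex Body by Its Largest Symmetric Subset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every convex body in $\R^d$ is approximated by its centrally symmetric subset of largest volume within the factor $(1-2^{-1/(d-1)})^{-1}\sim d/\ln 2$, and we find all bodies for which this factor is attained. The result settles the conjecture of Ivanov and Nasz\'odi on the Macbeath point: their factor $d$ is correct in the plane and fails in every higher dimension.
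\end{abstract}

\section{Introduction}

Let $K$ be a convex body in $\R^d$, where $d\ge2$. Call a convex body $S$, symmetric about a point $x$, an \emph{$\alpha$-symmetric approximation of $K$} if $S\subseteq K\subseteq x+\alpha(S-x)$. Such an approximation lets one transfer a statement about norms to a body that has no center of symmetry, at the price of a factor $\alpha$. An $\alpha$-symmetric approximation centered at $x$ exists exactly when $K-x\subseteq-\alpha(K-x)$.

Two classical choices of $x$ give $\alpha=d$. One is the centroid, by the Minkowski--Radon inequality (see \cite{Gru63}). The other is the center of the inscribed ellipsoid of largest volume, by John's theorem \cite{Joh48}. For a simplex, no center gives a smaller factor.

\medskip
\noindent\textbf{The Macbeath Point.} John's theorem maximizes volume over ellipsoids only. One can instead maximize it over \emph{all} centrally symmetric subsets of $K$. The largest one centered at $x$ is $K\cap(2x-K)$, and the point $p$ at which this set has maximum volume is the \emph{Macbeath point} of $K$. The resulting subset is at least as large in volume as John's ellipsoid, so one may expect it to approximate $K$ at least as well. Ivanov and Nasz\'odi \cite{IN22} conjectured that it does.

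\paragraph{Related Works and Applications}
The largest symmetric subset was studied by Besicovitch \cite{Bes48} in the plane, and by F\'ary and R\'edei \cite{FR50} and Stein \cite{Ste56} in general. It is unique, and its relative volume is the Kovner--Besicovitch measure of symmetry; see the survey \cite{Gru63}. Lower bounds on that measure yield bounds in Hadwiger's covering problem \cite{HSTV22}. These results concern the volume of the subset, whereas our question concerns containment in a dilate of it.

The sets $K\cap(2x-K)$ are called Macbeath regions, after \cite{Mac52}. They are a standard tool for cap coverings and random polytopes \cite{ELR70,BL88}, and for approximate polytope membership \cite{ADM17}.

The closest earlier work is \cite{IN22}. It proves a quantitative Helly theorem in which a small subfamily has intersection contained in a negative homothet of the full intersection. Centers satisfying $K-x\subseteq-d(K-x)$ are the relevant ones there, and this is the setting of the conjecture. We are not aware of an earlier sharp bound for the Macbeath point.

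\subsection{Main Result}

We consider the following question.

\begin{problem}[Asymmetry of the Macbeath Point]\label{prob:main}
Find the least $\alpha$ such that every convex body $K\subset\R^d$ with Macbeath point $p$ satisfies $K-p\subseteq-\alpha(K-p)$.
\end{problem}

\begin{conjecture}[Ivanov and Nasz\'odi \cite{IN22}]\label{conj:IN}
The answer to Problem~\ref{prob:main} is $\alpha=d$.
\end{conjecture}

Write $M_K(x)=K\cap(2x-K)$, let $V_K(x)$ be its volume, and let $\alpha_K(x)$ be the least $\alpha$ with $K-x\subseteq-\alpha(K-x)$. A \emph{cone} is the convex hull of a $(d-1)$-dimensional convex body, its base, and a point outside the hyperplane of the base, its apex. Put
\[
\lambda_d=\frac{1}{1-2^{-1/(d-1)}},\qquad h_d=\frac1{1+\lambda_d},\qquad \Psi(h)=(1-h)^d-(1-2h)^d .
\]

\begin{theorem}[Main Result]\label{thm:main}
Let $K\subset\R^d$ be a convex body with Macbeath point $p$.
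\begin{enumerate}
\item We have $K-p\subseteq-\lambda_d(K-p)$. Equivalently, $M_K(p)$ is a $\lambda_d$-symmetric approximation of $K$.
\item We have $\alpha_K(p)=\lambda_d$ if and only if there is a cone $C$ with a centrally symmetric base, apex $z$, and Macbeath point $p$, such that
\[
\{z\}\cup M_C(p)\subseteq K\subseteq C .
\]
\item If $x$ is an interior point of $K$ and $\alpha_K(x)=\lambda\ge\lambda_d$, then
\[
\frac{V_K(x)}{V_K(p)}\le\frac{\Psi\big(1/(1+\lambda)\big)}{\Psi(h_d)} .
\]
For each $\lambda\ge\lambda_d$, equality holds at a suitable point of any cone with a centrally symmetric base.
\end{enumerate}
\end{theorem}

Thus the answer to Problem~\ref{prob:main} is
\[
\lambda_d=\frac{d-1}{\ln2}+\frac12+O(1/d).
\]
We have $\lambda_2=2$. The inequality $\lambda_d>d$ is equivalent to $(1+\frac1{d-1})^{d-1}>2$, which holds for all $d\ge3$. So Conjecture~\ref{conj:IN} is true for $d=2$ and false for every $d\ge3$. In high dimensions, the largest symmetric subset can be a worse approximation than John's ellipsoid by a factor approaching $1/\ln2\approx1.44$.

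\medskip
\noindent\textbf{A counterexample in three dimensions.} The Macbeath point of a square pyramid of height $1$ lies at height $1/(3+\sqrt2)$, below the centroid. Its asymmetry is $2+\sqrt2>3$.

\medskip
\noindent\textbf{Approximate maximizers.} Item 3 gives the exact guarantee for a point that maximizes the volume only up to a constant factor. In particular, $V_K(x)\ge\gamma V_K(p)$ implies $\alpha_K(x)\le4d/\gamma$; see Corollary~\ref{cor:approx}.

\paragraph{A Proof Sketch of the Main Result.}
Take a point $x$ of large asymmetry. It is close to a supporting hyperplane of $K$ and far from a point $z\in K$ on the other side. We slide $x$ toward $z$ and follow a potential $\Phi$. This potential is the logarithm of $V_K$ minus the logarithm of the corresponding volume in a cone with a symmetric base. We show that $\Phi$ does not decrease until the moving point reaches the height of the cone's Macbeath point.

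To differentiate $\Phi$, we cut the Macbeath region into chords parallel to the motion. There are three steps.
\begin{itemize}
\item The growth rate of the volume is controlled by the fraction of chords whose upper endpoint is not on the boundary of $K$ (Lemma~\ref{lem:variation}).
\item Along each ray in the projection, concavity says how quickly the upper endpoints fall once they lie on the boundary of $K$. Two opposite rays together supply the two ends of a chord, which limits how early this can happen (Lemma~\ref{lem:rays}).
\item A tangent-line inequality turns this limit into a sharp bound on the logarithmic derivative (Claim~\ref{claim:tangent}).
\end{itemize}
Comparison with a cone is a classical device, used for the centroid in the Minkowski--Radon and Gr\"unbaum \cite{Gru60} inequalities. Differentiating the volume of an intersection of translates chord by chord is also standard; see \cite{MRS93}. The step particular to our problem is the pairing of opposite rays. It requires no symmetry of $K$, although it singles out symmetric bases in the case of equality.

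\paragraph{Outline}
Section~\ref{sec:prelim} fixes notation and a normalization. Section~\ref{sec:potential} proves that the potential is monotone and deduces the upper bounds. Section~\ref{sec:extremal} treats sharpness and equality. The two one-variable computations are in Appendices~\ref{app:profile} and~\ref{app:tangent}.

\section{Preliminaries and Notation}\label{sec:prelim}

\paragraph{Notation}
A convex body is a compact convex set with nonempty interior. We put $n=d-1$, write points of $\R^d$ as $(y,t)\in\R^n\times\R$, and let $e=(0,1)$. The symbol $|\cdot|$ denotes Lebesgue measure in the dimension of the set. For a bounded convex neighborhood $B=-B$ of the origin in $\R^n$, the associated norm is $\|\cdot\|_B$.

For $x,x'\in K$ and $0\le\theta\le1$, convexity gives
\[
M_K\big((1-\theta)x+\theta x'\big)\supseteq(1-\theta)M_K(x)+\theta M_K(x').
\]
By the Brunn--Minkowski inequality \cite{Sch14}, $V_K^{1/d}$ is therefore concave on $K$. The function $V_K$ is continuous, positive in the interior, and zero on the boundary, so it attains its maximum in the interior. Our proofs apply to any maximizer and do not use uniqueness.

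Comparing support functions shows that, for an interior point $x$,
\begin{equation}\label{eq:asym}
\alpha_K(x)=\max_{\xi\ne0}\ \frac{\max_{z\in K}\langle\xi,z-x\rangle}{\max_{z\in K}\langle-\xi,z-x\rangle}.
\end{equation}
The asymmetry, the Macbeath point, and ratios of values of $V_K$ are all preserved by invertible affine maps. We use this freedom as follows.

\begin{definition}[Upright Pair]
For $0<h<1$, the pair $(K,h)$ is \emph{upright} if $K\subseteq\{t\ge0\}$, $e\in K$, and $he$ is an interior point of $K$.
\end{definition}

If $(K,h)$ is upright, then so is $(K,h')$ for all $h'\in[h,1)$. Also, \eqref{eq:asym} with $\xi=e$ gives
\begin{equation}\label{eq:lower}
\alpha_K(he)\ge(1-h)/h .
\end{equation}

\begin{lemma}\label{lem:upright}
Let $x$ be an interior point of $K$, and let $h=1/(1+\alpha_K(x))$. After an invertible affine map, $(K,h)$ is upright and $x=he$.
\end{lemma}

\begin{proof}
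Let $\xi$ attain the maximum in \eqref{eq:asym}, and let $z$ maximize $\langle\xi,\cdot\rangle$ over $K$. Let $t$ be the increasing affine function of $\langle\xi,\cdot\rangle$ whose range on $K$ is $[0,1]$. Then $t(z)=1$ and $(1-t(x))/t(x)=\alpha_K(x)$, so $t(x)=h$. Complete $t$ to an affine coordinate system with $n$ coordinates that vanish on the line through $x$ and $z$.
\end{proof}

We record the properties of $\Psi$ that we need. They are proved in Appendix~\ref{app:profile}.

\begin{claim}\label{claim:profile}
For $0<h<1/2$, put $\lambda=(1-h)/h$ and $\rho=1-1/\lambda$. Then
\begin{equation}\label{eq:c}
\frac{h\Psi'(h)}{\Psi(h)}=c,\qquad\text{where}\quad c=\frac{d\,(2\rho^n-1)}{\lambda\,(1-\rho^d)} .
\end{equation}
We have $\rho^n\ge1/2$ exactly when $h\le h_d$, with equality at $h=h_d$. The function $\Psi$ is strictly increasing on $[0,h_d]$ and strictly decreasing on $[h_d,1/2]$. Moreover, $\Psi(h)\le dh$ and $\Psi(h_d)\ge1/4$.
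\end{claim}

\section{A Monotone Potential for Macbeath Regions}\label{sec:potential}

This section proves item 1 of Theorem~\ref{thm:main} and the inequality in item 3. Both follow from a single monotonicity statement.

\begin{definition}[Potential Function $\Phi$]
For an upright pair $(K,h)$ with $h<1/2$, let
\[
\Phi(h)=\ln V_K(he)-\ln\Psi(h).
\]
\end{definition}

\begin{theorem}\label{thm:monotone}
If $(K,h_0)$ is upright and $h_0\le h_d$, then $\Phi$ is non-decreasing on $[h_0,h_d]$.
\end{theorem}

We first draw the consequences. Suppose that $\alpha_K(x)=\lambda\ge\lambda_d$, and put $h=1/(1+\lambda)\le h_d$. By Lemma~\ref{lem:upright}, we may assume that $(K,h)$ is upright and $x=he$. Theorem~\ref{thm:monotone} gives
\[
\frac{V_K(x)}{\Psi(h)}\le\frac{V_K(h_de)}{\Psi(h_d)}\le\frac{V_K(p)}{\Psi(h_d)},
\]
which is the inequality in item 3. If $\lambda>\lambda_d$, then $\Psi(h)<\Psi(h_d)$, so $V_K(x)<V_K(p)$. Hence $\alpha_K(p)\le\lambda_d$, which is item 1.

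\begin{corollary}\label{cor:approx}
If $V_K(x)\ge\gamma V_K(p)$ with $0<\gamma\le1$, then $K-x\subseteq-(4d/\gamma)(K-x)$.
\end{corollary}

\begin{proof}
Let $\lambda=\alpha_K(x)$. Convexity of $a\mapsto2^{-a}$ on $[0,1]$ gives $2^{-1/n}\le1-1/(2n)$, so $\lambda_d\le2n$. This settles the case $\lambda\le\lambda_d$. Otherwise, the inequality in item 3 and Claim~\ref{claim:profile} give $\gamma\le4d/(1+\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
The function $h\mapsto\ln V_K(he)$ is finite and concave on an open interval containing $[h_0,h_d]$. Hence $\Phi$ is Lipschitz on $[h_0,h_d]$ and has a right derivative at each point. We show that this derivative is nonnegative.

\paragraph{Normalization}
Fix $h\in[h_0,h_d]$, and take $\lambda,\rho,c$ from Claim~\ref{claim:profile}. Let $K'=(K-he)/h$. Then
\[
0\in\operatorname{int}K',\qquad K'\subseteq\{t\ge-1\},\qquad\lambda e\in K'.
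\]
Put $W(\tau)=V_{K'}(\tau e)=h^{-d}\,V_K\big(h(1+\tau)e\big)$. By \eqref{eq:c}, it is enough to prove that the right derivative of $W$ satisfies
\begin{equation}\label{eq:goal}
W'_+(0)\ge c\,W(0).
\end{equation}

Let $D$ be the projection of $K'$ to $\R^n$, and write
\[
K'=\{(y,t):y\in D,\ -g(y)\le t\le f(y)\}.
\]
The functions $f$ and $g$ are concave on $D$ and continuous in its interior. They satisfy $g\le1$ and $f(0)\ge\lambda>1$. On $D\cap(-D)$, define
\[
u_\tau(y)=\min\{f(y)-\tau,\ g(-y)+\tau\},\qquad u=u_0 .
\]
The translated Macbeath region $M_{K'}(\tau e)-\tau e$ consists of the points $(y,t)$ with $y\in D\cap(-D)$ and $-u_\tau(-y)\le t\le u_\tau(y)$. Consider the sets
\begin{align*}
\Omega&=\{y\in\operatorname{int}(D\cap(-D)):u(y)+u(-y)>0\},\\
G&=\{y\in\Omega:f(y)>g(-y)\},\\
\Omega_1&=\{y\in\Omega:f(y)>1\}.
\end{align*}
Both $\Omega$ and $\Omega_1$ are bounded open convex neighborhoods of the origin, and $\Omega=-\Omega$. Since $g\le1$, we have $\Omega_1\subseteq G$.

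\paragraph{First Variation}
We begin by expressing the growth of $W$ through these sets.

\begin{lemma}\label{lem:variation}
We have $W(0)=2\int_\Omega u$ and $W'_+(0)\ge2\,(2|G|-|\Omega|)$.
\end{lemma}

\begin{proof}
The chord of the Macbeath region over $y$ has length $\max\{0,\,u_\tau(y)+u_\tau(-y)\}$. Since $\Omega$ is symmetric,
\[
W(\tau)\ge\int_\Omega\big(u_\tau(y)+u_\tau(-y)\big)\,dy=2\int_\Omega u_\tau ,
\]
with equality at $\tau=0$. For each $y$, the function $\tau\mapsto u_\tau(y)$ is $1$-Lipschitz. Its right derivative at $0$ is $+1$ for $y\in G$ and $-1$ for $y\in\Omega\setminus G$. Dominated convergence completes the proof.
\end{proof}

\paragraph{Opposite Rays}
For a unit vector $\theta\in\R^n$, let $R(\theta)$ be the radial function of $\Omega$. Write the radial function of $\Omega_1$ as $R(\theta)/s(\theta)$. Then $R(\theta)=R(-\theta)$, and $s$ is a continuous function with $s\ge1$.

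\begin{lemma}\label{lem:rays}
For every unit vector $\theta$ and every $0\le r<1$,
\begin{equation}\label{eq:ray}
u\big(rR(\theta)\theta\big)\le\min\{1,\ \lambda-(\lambda-1)\,r\,s(\theta)\}.
\end{equation}
Furthermore,
\begin{equation}\label{eq:pair}
s(\theta)+s(-\theta)\le2/\rho .
\end{equation}
\end{lemma}

\begin{proof}
Abbreviate $R=R(\theta)$ and $s=s(\theta)$. If $rs\le1$, the right side of \eqref{eq:ray} is $1$, and the bound follows from $g\le1$.

Suppose that $rs>1$. Then $s>1$, so $R\theta/s$ lies in $\Omega$ and on the boundary of $\Omega_1$. By continuity, $f(R\theta/s)=1$. This point lies between $0$ and $rR\theta$, so concavity gives
\[
1\ge\Big(1-\frac1{rs}\Big)f(0)+\frac1{rs}f(rR\theta).
\]
As $f(0)\ge\lambda$, we obtain $u(rR\theta)\le f(rR\theta)\le\lambda-(\lambda-1)rs$. This proves \eqref{eq:ray}.

Now add \eqref{eq:ray} for $\theta$ and for $-\theta$. Because $rR\theta\in\Omega$,
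\[
0<u(rR\theta)+u(-rR\theta)\le2\lambda-(\lambda-1)\,r\,\big(s(\theta)+s(-\theta)\big).
\]
Letting $r\to1$ and using $\lambda/(\lambda-1)=1/\rho$ gives \eqref{eq:pair}.
\end{proof}

\paragraph{Averaging}
Choose $\theta$ at random from the unit sphere of $\R^n$, with density proportional to $R(\theta)^n$. When $n=1$, the sphere is $\{-1,1\}$ with counting measure. Polar integration reads
\[
\int_\Omega F=|\Omega|\cdot\E\int_0^1F\big(rR(\theta)\theta\big)\,nr^{n-1}\,dr .
\]
In particular, $|\Omega_1|=|\Omega|\cdot\E\,s^{-n}$. The distribution of $\theta$ is even, so \eqref{eq:pair} implies
\begin{equation}\label{eq:mean}
\E\,s\le1/\rho .
\end{equation}
For $s\ge1$, put
\[
J(s)=\int_0^1\min\{1,\ \lambda-(\lambda-1)rs\}\,nr^{n-1}\,dr .
\]
Lemma~\ref{lem:variation}, the inclusion $\Omega_1\subseteq G$, and \eqref{eq:ray} give
\begin{align}
W'_+(0)&\ge2\,(2|G|-|\Omega|)\ge2|\Omega|\cdot\E\,(2s^{-n}-1),\label{eq:derivative}\\
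W(0)&\le2|\Omega|\cdot\E\,J(s).\label{eq:value}
\end{align}
The two expectations are related by the next claim, proved in Appendix~\ref{app:tangent}.

\begin{claim}\label{claim:tangent}
If $\rho^n\ge1/2$, then for all $s\ge1$,
\[
2s^{-n}-1\ge c\,J(s)+n(1-\rho s).
\]
\end{claim}

The hypothesis holds because $h\le h_d$, and it also gives $c\ge0$. Take expectations in Claim~\ref{claim:tangent}. The last term has nonnegative mean by \eqref{eq:mean}. Hence \eqref{eq:derivative} and \eqref{eq:value} yield
\[
W'_+(0)\ge2|\Omega|\cdot c\,\E\,J(s)\ge c\,W(0).
\]
This is \eqref{eq:goal}, and Theorem~\ref{thm:monotone} follows.
\end{proof}

\section{Extremal Bodies}\label{sec:extremal}

We now prove the sharpness statement in item 3 of Theorem~\ref{thm:main}, and then item 2. Up to an affine map, every cone with a centrally symmetric base has the form
\[
C_B=\{(y,t):0\le t\le1-\|y\|_B\},
\]
where $B=-B$ is a convex body in $\R^n$.

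\begin{theorem}\label{thm:cone}
The Macbeath point of $C_B$ is $h_de$. For $0<h\le h_d$,
\[
V_{C_B}(he)=\frac{2|B|}{d}\,\Psi(h)\qquad\text{and}\qquad\alpha_{C_B}(he)=\frac{1-h}{h}.
\]
\end{theorem}

\begin{proof}
The Macbeath region at $he$ is
\[
\{(y,t):|t-h|\le h,\ \ \|y\|_B\le1-h-|t-h|\}.
\]
For $h\le1/2$, its volume is
\[
2|B|\int_0^h(1-h-a)^n\,da=\frac{2|B|}{d}\,\Psi(h).
\]
For $h\ge1/2$, its volume is $2|B|(1-h)^d/d$, which decreases in $h$. By Claim~\ref{claim:profile}, the unique maximum along the axis is at $h_de$.

The cone is invariant under $(y,t)\mapsto(-y,t)$, and $V_{C_B}^{1/d}$ is concave. Hence $V_{C_B}(y,t)\le V_{C_B}(0,t)$ for every $(y,t)\in C_B$. So $h_de$ is a maximizer, and every maximizer has height $h_d$.

Now let $h\le h_d$. By \eqref{eq:lower}, $\alpha_{C_B}(he)\ge(1-h)/h\ge\lambda_d$. If the first inequality were strict, then the inequality in item 3, proved in Section~\ref{sec:potential}, and the strict monotonicity of $\Psi$ would give
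\[
\frac{V_{C_B}(he)}{V_{C_B}(h_de)}<\frac{\Psi(h)}{\Psi(h_d)}.
\]
This contradicts the volume formula.
\end{proof}

Theorem~\ref{thm:cone} completes item 3. With $h=h_d$, it also shows that the constant in item 1 is optimal. It remains to describe all the cases of equality.

\begin{proof}[Proof of item 2 of Theorem~\ref{thm:main}]
We treat the two implications separately.

\paragraph{Sufficiency}
After an affine map, we may assume that $C=C_B$, $z=e$ and $p=h_de$. Suppose that $\{e\}\cup M_C(p)\subseteq K\subseteq C$. The set $M_C(p)$ is symmetric about $p$ and lies in $K$, so $M_K(p)=M_C(p)$. For every $x\in K$,
\[
V_K(x)\le V_C(x)\le V_C(p)=V_K(p),
\]
so $p$ is indeed a maximizer for $K$. The pair $(K,h_d)$ is upright, and \eqref{eq:lower} gives $\alpha_K(p)\ge\lambda_d$. Item 1 gives the reverse inequality.

\paragraph{Necessity}
Suppose that $\alpha_K(p)=\lambda_d$. By Lemma~\ref{lem:upright}, we may assume that $(K,h_d)$ is upright and $p=h_de$. We use the notation from the proof of Theorem~\ref{thm:monotone} with $h=h_d$, so that $\lambda=\lambda_d$ and $\rho^n=1/2$.

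The function $W$ is maximized at $0$. By \eqref{eq:derivative}, Jensen's inequality and \eqref{eq:mean},
\[
0\ge\frac{W'_+(0)}{2|\Omega|}\ge\frac{2|G|}{|\Omega|}-1\ge2\,\E\,s^{-n}-1\ge2(\E\,s)^{-n}-1\ge2\rho^n-1=0 .
\]
All of these are therefore equalities. Since $s\mapsto s^{-n}$ is strictly convex and $s(\theta)$ is continuous, $s(\theta)=1/\rho$ for every $\theta$. Consequently,
\begin{equation}\label{eq:rigid}
\Omega_1=\rho\,\Omega\qquad\text{and}\qquad|G\setminus\Omega_1|=0 .
\end{equation}

We first determine $f$. Fix $\theta$ and write $R=R(\theta)$. Inequality \eqref{eq:ray} now gives $u(\pm rR\theta)\le\lambda(1-r)$ for $0\le r<1$. The sum of these two values of $u$ is positive, so both tend to $0$ as $r\to1$. Since $f\ge u$, the limit of $f(rR\theta)$ as $r\to1$ is nonnegative. Together with $f(0)\ge\lambda$ and concavity, this yields
\[
f(rR\theta)\ge\lambda(1-r)\qquad(0\le r<1).
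\]
At the interior point $r=\rho$, both sides equal $1$. A nonnegative concave function that vanishes at an interior point of an interval vanishes on the whole interval. Hence equality holds on $[0,1)$. By concavity again, $f(rR\theta)\le\lambda(1-r)$ for all larger $r$ with $rR\theta\in D$. In other words,
\[
f(y)=\lambda(1-\|y\|_\Omega)\ \text{ on }\Omega,\qquad f(y)\le\lambda(1-\|y\|_\Omega)\ \text{ on }D .
\]
It follows that $K'$ is contained in the cone
\[
C'=\{(y,t):-1\le t\le\lambda(1-\|y\|_\Omega)\}.
\]
This cone has a symmetric base, and its apex $\lambda e$ belongs to $K'$. The origin lies on its axis at relative height $1/(1+\lambda)=h_d$. By Theorem~\ref{thm:cone}, the origin is the Macbeath point of $C'$.

Next we bound $g$ from below. By \eqref{eq:rigid}, $g(-y)\ge f(y)=\lambda(1-\|y\|_\Omega)$ for almost every $y$ with $\rho\le\|y\|_\Omega<1$. By continuity, this holds for every such $y$. In particular, $g=1$ on the boundary of $\rho\,\Omega$. Concavity and $g\le1$ then give $g=1$ throughout $\rho\,\Omega$. Thus, on $\Omega$, both $f$ and $g$ are at least $\min\{1,\lambda(1-\|y\|_\Omega)\}$. Since $K'$ is closed, it contains
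\[
\big\{(y,t):|t|\le\min\{1,\lambda(1-\|y\|_\Omega)\}\big\}=M_{C'}(0).
\]
We have shown that $\{\lambda e\}\cup M_{C'}(0)\subseteq K'\subseteq C'$. Undoing the affine normalization finishes the proof.
\end{proof}

\appendix

\section{Proof of Claim~\ref{claim:profile}}\label{app:profile}

Since $\rho=(1-2h)/(1-h)$, we have
\[
\Psi(h)=(1-h)^d(1-\rho^d),\qquad\Psi'(h)=d\,(1-h)^n(2\rho^n-1).
\]
Dividing and using $h/(1-h)=1/\lambda$ gives \eqref{eq:c}.

As $h$ increases from $0$ to $1/2$, the quantity $\rho$ decreases strictly from $1$ to $0$. It equals $2^{-1/n}$ exactly when $\lambda=\lambda_d$, that is, when $h=h_d$. This gives the sign of $\Psi'$ and the monotonicity statements.

Also, $\Psi(0)=0$ and $\Psi'\le d$, so $\Psi(h)\le dh$. Finally, $1-2h\le(1-h)^2$ implies
\[
\Psi(h)\ge(1-h)^d-(1-h)^{2d}.
\]
At $h=1-2^{-1/d}<1/2$, the right side equals $1/4$. The maximum of $\Psi$ on $[0,1/2]$ is at $h_d$, so $\Psi(h_d)\ge1/4$. \qed

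\section{Proof of Claim~\ref{claim:tangent}}\label{app:tangent}

The minimum in the definition of $J(s)$ equals $1$ for $r\le1/s$. Therefore,
\[
J(s)=1-(\lambda-1)\int_{1/s}^1(rs-1)\,nr^{n-1}\,dr=\lambda-\frac{\lambda-1}{d}\,\big(ns+s^{-n}\big).
\]
In particular, $J$ is concave. Using $\lambda-1=\lambda\rho$, we find
\[
J(1/\rho)=\frac{\lambda}{d}\,(1-\rho^d),\qquad J'(1/\rho)=-\frac{n\lambda\rho}{d}\,(1-\rho^d).
\]
Let $\varphi(s)=2s^{-n}-1-c\,J(s)$. The assumption $\rho^n\ge1/2$ gives $c\ge0$, so $\varphi$ is convex on $[1,\infty)$. Substituting the value of $c$ from \eqref{eq:c},
\[
\varphi(1/\rho)=0,\qquad\varphi'(1/\rho)=-2n\rho^d+n\rho\,(2\rho^n-1)=-n\rho .
\]
A convex function lies above its tangent line, so
\[
\varphi(s)\ge-n\rho\,(s-1/\rho)=n(1-\rho s)
\]
for every $s\ge1$. \qed

\end{document}
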